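\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{problem}{Problem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Obs}{\mathbf{O}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\hanc}{h_{\mathrm{anc}}}
\newcommand{\hsep}{h_{\mathrm{sep}}}
\newcommand{\hproj}{h_{\mathrm{proj}}}
\newcommand{\half}{\lfloor N/2\rfloor}

\title{Projecting infinite time series graphs to finite marginal graphs with optimal cutoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

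\begin{abstract}
The causal graph of a stationary time series is infinite, whereas most algorithms of causal inference expect a finite graph. Gerhardus, Wahl, Faltenbacher, Ninad and Runge showed that the marginal graph on a finite time window can be computed after cutting off the past at a sufficiently early time. Their cutoff can be superexponential in the number of component time series. In this work, we determine the optimal cutoff. For $n$ components and lags at most $\ell$, with $n\ell\ge2$, keeping $\lfloor (n\ell-1)^2/2\rfloor+1$ time steps before the window always gives the correct marginal graph. For every window of at least $\ell$ time steps, no smaller number has this property. Contemporaneous edges, bidirected edges and unobserved components are allowed. We also find the optimal cutoff for common ancestors and, in terms of the cycle and path weights used in the earlier work, a bound whose two coefficients are both optimal. It follows that the projection takes time polynomial in $n$, $\ell$ and the window length. With lags written in binary, the common-ancestor problem is NP-complete.
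\end{abstract}

\section{Introduction}
Time-resolved causal graphs have one vertex for each component of a time series and each time step. Under causal stationarity their edges repeat in time, so they have a finite description. They nevertheless reach into the infinite past, and two recent variables can be confounded by a variable that lies far back. Whoever wants to decide an $m$-separation, or to construct the marginal graph that a causal discovery method aims to learn, must therefore know how much of the past can matter.

\citet{G23} gave the first general answer. They reduce the projection to a search for common ancestors, and this search to finitely many linear Diophantine equations. Their Theorem~3 states that, for $0\le\tau\le p$, vertices $(i,t-\tau)$ and $(j,t)$ with a common ancestor have one in the time window $[t-p',t]$, where
\begin{equation}\label{eq:old}
p'=(K^2+1)(p+L+M)+K\left[(K-1)^2+1\right].
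\end{equation}
Here $K$ is the largest total lag of a cycle in the summary graph, $L$ is the largest total lag of a path, and $M$ is the sum of the largest total lags of all cycles. For $n$ components, $M$ can exceed $(n-1)!$ even if all lags equal one. The number of Diophantine equations can be exponential as well.

In this paper, we replace~\eqref{eq:old} by optimal bounds and the finite-time procedure by a polynomial-time one.

\paragraph*{Related works}
For a primitive digraph, the number of steps after which any two vertices reach a common vertex is its \emph{scrambling index}. \citet{AK09} found its maximum, and we use their theorem. \citet{GM21} extended the bound to non-primitive digraphs in which all pairs of vertices reach a common vertex. Our setting requires a bound for a single pair in an arbitrary digraph. Because of bidirected edges, it also requires a bound for pairs that never reach a common vertex. We pass from time series graphs to finite digraphs by a graphical version of the standard companion form of an autoregressive process. The pigeonhole argument in Lemma~\ref{lem:dioph} goes back to \citet{L87}, and Theorem~\ref{thm:complexity} is close in spirit to the results of \citet{NU02} on walks of prescribed weight. \citet{JKS25} study a different cutoff, the one needed to decide identifiability when the whole past is observed. They prove an exponential upper bound and ask whether it can be improved.

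\paragraph*{Structure and main results of this work}
Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:marginal} states the cutoff problem and translates it into a problem about two walks in a finite digraph. Section~\ref{sec:main} contains the main results. For $n$ components and lags at most $\ell$, we show that exactly $\lfloor(n\ell-1)^2/2\rfloor+1$ time steps before the window are needed for the projection in the worst case (\textbf{Theorem~\ref{thm:exact}}). In the parameters of~\eqref{eq:old}, we obtain the cutoff
\[
p+(\rho(K)+1)L+(K-1)^2,
\]
where $\rho(K)\le\log_2K$, and show that neither $\rho(K)+1$ nor $(K-1)^2$ can be lowered (\textbf{Theorem~\ref{thm:KL}}). We then settle the complexity of the common-ancestor search (\textbf{Theorem~\ref{thm:complexity}}). Section~\ref{sec:concl} concludes. Section~\ref{sec:hedge} shows that the cutoff of \citet{JKS25}, unlike ours, must be exponential in $n$. Section~\ref{sec:proofs} contains the remaining proofs.

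\section{Preliminaries}\label{sec:prelim}

\subsection{Time series graphs}
We follow the terminology of \citet{G23}. A \emph{ts-ADMG} $\A$ has the vertex set $\{1,\dots,n\}\times\mathbb Z$, where $(i,s)$ is component $i$ at time $s$. It has directed and bidirected edges, but no self edges and no directed cycles. Its edges are invariant under time shifts, and no directed edge points back in time. The \emph{lag} of an edge is the time difference of its endpoints and may be zero. A \emph{ts-DAG} is a ts-ADMG without bidirected edges. Every vertex counts as its own ancestor. Throughout, all lags are at most $\ell\ge1$, and
\[
N=n\ell,\qquad H(N)=\left\lfloor\frac{(N-1)^2}{2}\right\rfloor+1=\binom N2-\left\lfloor\frac N2\right\rfloor+1 .
\]

\subsection{The ADMG latent projection}
A middle vertex of a walk is a \emph{collider} if both adjacent edges of the walk have an arrowhead at it. A walk is \emph{confounding} if it has no collider and has arrowheads at both ends. For a vertex set $\Obs$, the \emph{latent projection} $\sigma(\Obs,\A)$ is the following graph on $\Obs$. It contains $a\to b$ (resp.\ $a\leftrightarrow b$) if $\A$ has a directed path from $a$ to $b$ (resp.\ a confounding path between $a$ and $b$) with no middle vertex in $\Obs$.

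We use $m$-separation in its walk form \citep[see][]{ZLT19}: vertices $a,b\notin\Z$ are \emph{$m$-connected} given $\Z$ if some walk between them has all its colliders in $\Z$ and all its other vertices outside $\Z$. Otherwise they are \emph{$m$-separated}. Latent projection preserves the $m$-separations among the vertices of $\Obs$ \citep{RERS23}. Since walks are finite, this also holds for infinite graphs.

\section{Finite marginal time series graphs}\label{sec:marginal}

\subsection{The cutoff problem}
Fix $p\ge0$. Let $\W$ be the set of vertices in the time window $[t-p,t]$, and let $\A^h$ be the subgraph of $\A$ induced on the times $[t-p-h,t]$.

\begin{problem}\label{prob}
Given $n$, $\ell$ and $p$, find for each of the following statements the least $h\ge0$ for which it holds for every ts-ADMG $\A$ with $n$ components and lags at most $\ell$.
\begin{enumerate}
\item Any two vertices of $\W$ with a common ancestor in $\A$ have one in $\A^h$.
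\item The graphs $\A$ and $\A^h$ have the same $m$-separations among the vertices of $\W$.
\item The equality $\sigma(\Obs,\A^h)=\sigma(\Obs,\A)$ holds for every $\Obs\subseteq\W$.
\end{enumerate}
We denote the three answers by $\hanc$, $\hsep$ and $\hproj$.
\end{problem}

The third statement covers unobserved components, since $\Obs$ is arbitrary. It implies the second. The second implies the first, because bidirected edges are irrelevant to ancestry and, in a DAG, having a common ancestor means being $m$-connected given $\emptyset$. Thus
\begin{equation}\label{eq:chain}
\hanc\le\hsep\le\hproj .
\end{equation}

\subsection{Reduction to links through the past}
The \emph{depth} of $(i,s)$ is $t-p-s$. We write $[i,r]$ for the vertex of component $i$ at depth $r$, and $\theta$ for the shift $[i,r]\mapsto[i,r+1]$. The vertices of positive depth are those before the window.

\begin{definition}
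Let $x$ have depth at most $0$. An \emph{ascent} from $x$ is a possibly trivial path $x\leftarrow a_1\leftarrow\dots\leftarrow a_k$ in which all $a_j$ have positive depth. Its last vertex is its \emph{top}. A \emph{link} between distinct vertices $x$ and $y$ is a pair of ascents from $x$ and $y$, not both trivial, whose tops coincide or are joined by a bidirected edge. The \emph{depth of the link} is the larger of the depths of the tops.
\end{definition}

\begin{proposition}\label{prop:links}
For $0\le h\le\infty$, the graph $\sigma(\W,\A^h)$ arises from $\A^0$ by adding $x\leftrightarrow y$ for all $x,y\in\W$ with a link of depth at most $h$. If all linked pairs in $\W$ have a link of depth at most $h$, then $\sigma(\Obs,\A^h)=\sigma(\Obs,\A)$ for every $\Obs\subseteq\W$.
\end{proposition}

\subsection{Reduction to a finite digraph}
Since lags are at most $\ell$, the endpoints of a link are among the $N$ vertices $[i,-s]$ with $0\le s<\ell$. We call these vertices \emph{states}, whether or not they lie in $\W$.

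\begin{definition}
The \emph{state graph} $G$ of $\A$ is the digraph on the states that has an arc $x\Rightarrow y$ if $\theta y$ is the top of an ascent from $x$.
\end{definition}

In particular, a state $y$ of negative depth has exactly one incoming arc, namely $\theta y\Rightarrow y$.

\begin{lemma}\label{lem:state}
For states $x,y$ and $r\ge0$, there is a walk of length $r$ from $x$ to $y$ in $G$ if and only if $\theta^ry$ is the top of an ascent from $x$.
\end{lemma}

Walks in digraphs follow the arcs, and their length is their number of arcs. We say that $x$ and $y$ \emph{meet} if there are walks of equal length from $x$ and $y$ to a common vertex. The least such length is $k(x,y)$. By Lemma~\ref{lem:state}, for distinct states,
\begin{equation}\label{eq:meet}
k(x,y)=\text{the least depth of a common top of ascents from $x$ and $y$},
\end{equation}
and one side is defined if and only if the other is.

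\section{Common-ancestor search and optimal cutoffs}\label{sec:main}

\subsection{Pairs of walks in finite digraphs}
The \emph{Wielandt digraph} $W_N$ consists of the cycle $v_1\Rightarrow v_2\Rightarrow\dots\Rightarrow v_N\Rightarrow v_1$ and the arc $v_{N-1}\Rightarrow v_1$. A digraph, possibly with loops, is \emph{primitive} if it is strongly connected and its cycle lengths have greatest common divisor one.

\begin{lemma}[\citealp{AK09}; restated as Theorem 1.2 and Proposition 1.3 in \citealp{AFS09}]\label{lem:AK}
In a primitive digraph on $N\ge2$ vertices, $k(x,y)\le H(N)$ for all $x,y$. For $N\ge3$, equality holds if and only if, up to relabeling, the digraph is $W_N$ and $\{x,y\}=\{v_N,v_{\half}\}$.
\end{lemma}

State graphs need not be primitive or even strongly connected. The next two lemmas cover all digraphs. An unordered pair $\{x',y'\}$ is \emph{reachable in $r$ steps} from $\{x,y\}$ if there are walks of length $r$ from $x$ and $y$ that end at $x'$ and $y'$ in some order.

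\begin{lemma}\label{lem:meet}
Lemma~\ref{lem:AK}, including its equality statement, holds in every digraph on $N\ge2$ vertices for every pair $x,y$ that meets.
\end{lemma}

\begin{lemma}\label{lem:nomeet}
Suppose that $x$ and $y$ do not meet in a digraph on $N\ge2$ vertices. Then every pair reachable from $\{x,y\}$ is reachable in fewer than $H(N)$ steps, and in fewer than $H(N)-1$ steps if $N\ge5$.
\end{lemma}

The idea of both proofs is that a shortest route never repeats an unordered pair. This gives the bound $\binom N2$. If the digraph is not primitive, then either the route omits at least $N-3$ pairs or it can be replaced by a short route into a primitive component. Together, the lemmas control all links.

\begin{proposition}\label{prop:depth}
Let $N\ge2$. If $x$ and $y$ have a link, then they have one of depth at most $H(N)$. If $N\ge5$ and they have none of smaller depth, then $G$ is $W_N$ up to relabeling and $\{x,y\}=\{v_N,v_{\half}\}$.
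\end{proposition}

\subsection{Solution of Problem~\ref{prob}}

\begin{theorem}\label{thm:exact}
Let $N=n\ell\ge2$ and $p\ge\ell-1$. Then:
\begin{enumerate}
\item $\hproj=H(N)$.
\item $\hanc=H(N)$ if $\ell=1$, and $\hanc=H(N)-1$ if $\ell\ge2$.
\item $\hsep=\hanc$ if $\ell=1$ or $N\ge5$.
\end{enumerate}
The stated values are upper bounds for all $p\ge0$.
\end{theorem}

A single ts-DAG attains all these values.

\begin{example}\label{ex:wielandt}
Let $\mathcal D_{n,\ell}$ have the edges $(i+1,s-\ell)\to(i,s)$ for all $i$ and $s$, with component indices modulo $n$. Add the edges $(1,s-\ell+1)\to(n,s)$ if $\ell\ge2$, and the edges $(1,s-1)\to(n-1,s)$ if $\ell=1$. With the labels $v_{(i-1)\ell+r+1}=[i,-r]$, its state graph is $W_N$.

For instance, $\mathcal D_{1,5}$ is one time series with auto-lags $4$ and $5$. The nontrivial ascents from $v_5$ have tops at the depths $1,5,6,9,\dots$, and those from $v_2$ at $3,4,7,8,9,\dots$. Hence the edge $v_2\leftrightarrow v_5$ of the marginal graph first appears for $h=9=H(5)$. For common ancestors, Theorem~\ref{thm:exact} gives the cutoff $p+8$, whereas~\eqref{eq:old} gives $26p+215$.
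\end{example}

Shorter windows do not help much. We exclude $(n,p)=(1,0)$, where $\W$ is a single vertex.

\begin{proposition}\label{prop:short}
Let $N\ge5$, $p<\ell-1$ and $(n,p)\ne(1,0)$. If $n$ is even or $p\ge\lfloor\ell/2\rfloor$, then $\hanc=\hsep=\hproj=H(N)-1$. In the remaining cases, all three are $N^2/2-O(N\sqrt\ell)$ with an absolute implied constant.
\end{proposition}

\subsection{A formula for the cutoff in terms of cycle and path weights}
For a particular ts-DAG, the weights $K$ and $L$ can give a smaller cutoff. We regard the summary graph as a multigraph $\mathcal S$ on $\{1,\dots,n\}$ with an arc of weight $w$ from $j$ to $i$ for each edge $(i,t-w)\to(j,t)$. The arcs thus point towards the past, and the weight $w(\pi)$ of a walk $\pi$ is the sum of the weights of its arcs. Cycles and paths have no repeated vertices. As in~\eqref{eq:old}, $K$ is the largest weight of a cycle and $L$ the largest weight of a path. Let $\rho(K)$ be the largest number of distinct prime factors of a positive integer at most $K$.

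\begin{theorem}\label{thm:KL}
Consider a ts-DAG whose summary graph has a cycle, and let $\tau\ge0$. If $(i,t-\tau)$ and $(j,t)$ have a common ancestor, then they have one in the time window $[t-\tau-h,t]$ with
\begin{equation}\label{eq:new}
h=(\rho(K)+1)L+(K-1)^2 .
\end{equation}
For every $K\ge1$, both coefficients are optimal: if $h=\alpha L+\beta$ is valid for all ts-DAGs with this value of $K$, then $\alpha\ge\rho(K)+1$ and $\beta\ge(K-1)^2$.
\end{theorem}

If $\mathcal S$ has no cycle, then $h=L$ is clearly enough. Since $\rho(K)\le K^2$, the new cutoff is smaller than~\eqref{eq:old} for every ts-DAG with $K\ge1$. The quantity $M$ has disappeared, and $p$ enters with coefficient one. Applying the theorem to the parents through which a link leaves the window shows that $h+\ell$ steps suffice to project the ts-DAG.

\begin{example}
In the running example of \citet{G23}, $K=3$, $L=6$ and $M=5$. Formula~\eqref{eq:old} gives $10p+125$, and Theorem~\ref{thm:KL} gives $p+16$.
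\end{example}

\begin{remark}
It matters that parallel arcs are kept apart. The tuple sets in the appendix of \citet{G23}, as printed, select one weight for each cycle of the summary graph. For one time series with auto-lags $6$, $10$ and $15$, the vertex $X_{t-16}$ is a common ancestor of $X_{t-1}$ and $X_t$, although $1+ma=m'a'$ has no integer solution with $a,a'\in\{6,10,15\}$. Our proofs do not use their decomposition.
\end{remark}

\subsection{Complexity}

\begin{theorem}\label{thm:complexity}
\begin{enumerate}
\item For $\Obs\subseteq\W$, the marginal graph $\sigma(\Obs,\A)$ can be computed in time polynomial in $n$, $\ell$ and $p$.
\item Whether $(i,t-\tau)$ and $(j,t)$ have a common ancestor can be decided in time polynomial in $n$, $\ell$ and $\log(\tau+2)$.
\item If the lags and $\tau$ are written in binary, this decision problem is NP-complete, already for $n=2$.
\end{enumerate}
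\end{theorem}

\section{Conclusions}\label{sec:concl}
\paragraph*{Summary}
We determined how much of the past is needed to project an infinite time series graph to a finite window. The worst case is quadratic in $n\ell$, and the exact value does not depend on the window once the window has $\ell$ time steps. We also found the best bound that is affine in $L$ for each $K$.

\paragraph*{Significance}
Any routine for finite graphs, applied to $\A^{H(N)}$, returns the correct marginal graph and the correct $m$-separations on the window. No enumeration of cycles or Diophantine equations is needed.

\paragraph*{Limitations}
For odd $n$ and $p<\lfloor\ell/2\rfloor$, we determine the cutoffs only asymptotically. In the four cases with $\ell\ge2$ and $N\le4$, we determine $\hsep$ only up to one step. We do not claim that the two terms of~\eqref{eq:new} are attained simultaneously. Finally, our cutoffs treat the past as unobserved. They do not decide whether an effect becomes identifiable when the past is observed, as the next section shows.

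\appendix

\section{A counterexample for causal effect identification}\label{sec:hedge}
A \emph{hedge} for $(x,y)$ is a pair $\mathcal F'\subseteq\mathcal F$ of finite subgraphs with the following properties. Each is connected by bidirected edges and has at most one child per vertex. Both have the same childless vertices, and these are ancestors of $y$ once the edges into $x$ are deleted. The vertex $x$ lies in $\mathcal F$ but not in $\mathcal F'$. In a finite ADMG, the effect of $x$ on $y$ is identifiable if and only if there is no hedge \citep{SP08}. \citet[Proposition 1]{JKS25} show that it suffices to search for hedges up to $\ell\,2^N(N+1)^{2N+2}$ steps before $x$. Exponential growth in $n$ cannot be avoided.

\begin{proposition}
For every $k\ge1$ there is a ts-ADMG with $O(k)$ components and lags at most one in which a pair of vertices at time $t$ has a hedge, but every hedge for this pair contains a vertex at time $t-2^k$ or earlier.
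\end{proposition}

\begin{proof}
We simulate a binary counter that runs into the past. Let $X(r)$ be true only for $r=0$. For $0\le i\le k$, let $A^i(r)$ and $B^i(r)$ be false for $r<0$. For $r\ge0$, let them state that the binary digit of $r$ with value $2^i$ is one and zero, respectively. Put $P^i=\bigwedge_{j<i}B^j$ and $Q^i=\bigvee_{j<i}A^j$. Then $A^0(r)=B^0(r-1)$ and $B^0(r)=X(r)\vee A^0(r-1)$, and for $i\ge1$,
\begin{align*}
A^i(r)&=\big(B^i(r-1)\wedge P^i(r)\big)\vee\big(A^i(r-1)\wedge Q^i(r)\big),\\
B^i(r)&=X(r)\vee\big(A^i(r-1)\wedge P^i(r)\big)\vee\big(B^i(r-1)\wedge Q^i(r)\big).
\end{align*}
This is a list of $O(k)$ AND and OR gates with two inputs each. An input at $r$ is $X(r)$, a gate earlier in the list at $r$, or a gate at $r-1$. We evaluate by increasing $r$ and then along the list. The gate $A^k$ is first true at $r=2^k$.

Take one component for each gate and five components $X,Y,U,V,C$. Write $g_r$ for component $g$ at time $t-r$. For all $r$, add the edges
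\begin{gather*}
U_r\to X_r\to Y_r,\qquad V_r\to X_r,\qquad C_r\to A^k_r,\qquad
X_r\leftrightarrow U_r\leftrightarrow C_r\leftrightarrow V_r\leftrightarrow Y_r,\\
U_{r+1}\to U_r,\qquad U_{r+1}\leftrightarrow U_r,\qquad V_{r+1}\to V_r,\qquad V_{r+1}\leftrightarrow V_r .
\end{gather*}
For a gate vertex $g_r$ with input vertices $a,b$, add $g_r\to a$, $g_r\to b$ and $g_r\leftrightarrow U_r$ if it is an OR gate. Add $g_r\to a$ and $g_r\leftrightarrow b$ if it is an AND gate. The result is a ts-ADMG.

As $X_0$ is the only parent of $Y_0$, the only childless vertex of a hedge for $(X_0,Y_0)$ is $Y_0$. So the vertex sets of the hedges are exactly the finite sets $F\ni X_0,Y_0$ that are connected by bidirected edges and in which every vertex has a directed path to $Y_0$ inside $F$.

Such a set $F$ contains no vertex with $r<0$, and no $X_r$ or $Y_r$ with $r\ne0$. We claim, by induction along the evaluation order, that every gate vertex in $F$ is true. An OR vertex in $F$ has a child in $F$, which is one of its inputs. An AND vertex in $F$ has its only child $a$ in $F$. Its bidirected path to $Y_0$ must begin with the edge to $b$, since a bidirected path that begins otherwise can only continue through later and later AND vertices. Hence $b\in F$ as well, and the claim follows. Every bidirected path from $Y_0$ to $X_0$ contains some $C_r$. Its only child $A^k_r$ then lies in $F$, so $r\ge2^k$.

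Conversely, $X_0$, $Y_0$ and $C_{2^k}$, together with all $U_r$, all $V_r$ and all true gate vertices for $0\le r\le2^k$, form such a set $F$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the reductions}

\begin{proof}[Proof of Proposition~\ref{prop:links}]
Directed paths between vertices of $\W$ stay in $\W$, so only bidirected edges need attention. A confounding walk between $a,b\in\Obs$ consists of two possibly trivial branches that run backwards along directed edges from $a$ and $b$. Their last vertices coincide or are joined by a bidirected edge. Suppose that $a\ne b$ and that no middle vertex is in $\Obs$. If the branches intersect, cut both at the first vertex of one branch that lies on the other. This vertex is neither $a$ nor $b$, so we obtain a confounding path. Hence confounding walks may be used in the definition of the projection.

Depth is non-decreasing along each branch of a confounding path. Therefore the path has no vertex later than $t$, and its vertices of positive depth, if any, are consecutive. With their two neighbors on the path, they form a link. Conversely, every link is a confounding walk whose middle vertices are outside $\W$. This proves the first claim. For the second, replace the link inside a confounding path by one of depth at most $h$ with the same endpoints. The result is a confounding walk in $\A^h$ with no middle vertex in $\Obs$.
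\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:state}]
We use induction on $r$. For $r=0$, both statements say that $x=y$. Let $r\ge1$. Suppose that $\theta^{r-1}z$ is the top of an ascent from $x$ and that $z\Rightarrow y$. Shifting the ascent from $z$ to $\theta y$ by $\theta^{r-1}$ and appending it gives an ascent from $x$ to $\theta^ry$.

Conversely, take an ascent from $x$ to $\theta^ry$, and let $u$ be its last vertex of depth less than $r$. Either $u=\theta^ry$ or $u$ has a parent of depth $r$. In both cases the depth of $u$ is at least $r-\ell$, so $u=\theta^{r-1}z$ for a state $z$. By induction, a walk of length $r-1$ leads from $x$ to $z$. Shifting the rest of the ascent by $\theta^{1-r}$ shows that $z\Rightarrow y$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:meet} and~\ref{lem:nomeet}}
Let $T$ be a strongly connected component of the digraph, and put $b=|T|$ and $a=N-b$. We often use
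\[
\binom N2=\binom a2+ab+\binom b2\qquad\text{and}\qquad\binom a2\ge a-1 .
\]
Suppose that $T$ contains a cycle, and let $d\le b$ be the greatest common divisor of its cycle lengths. There is a surjection $c\colon T\to\mathbb Z_d$ that increases by one along each arc of $T$. For $u,u'\in T$, there are walks in $T$ from $u$ to $u'$ of every sufficiently large length congruent to $c(u')-c(u)$ modulo $d$ \citep[Section 3.4]{BR91}. We call the fibers of $c$ \emph{classes}. The \emph{phase} of a walk of length $r$ that ends at $u\in T$ is $c(u)-r\in\mathbb Z_d$. Steps inside $T$ do not change the phase. We need two facts.

\begin{itemize}
\item[(F1)] If $u,v,u',v'\in T$ and $c(u)-c(v)=c(u')-c(v')$, then there are walks in $T$ of equal length from $u$ to $u'$ and from $v$ to $v'$. In particular, $x$ and $y$ meet if walks from $x$ and $y$ end in $T$ with the same phase.
\item[(F2)] Every phase attained by a walk from $x$ is attained by a walk from $x$ of length exactly $ad$. If $a\ge1$ and some phase is not attained from $x$, the same holds with length exactly $ad-1$.
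\end{itemize}

Fact (F1) is immediate. For (F2), take a shortest walk $x_0,\dots,x_r$ from $x$ with the given phase. The vertices $x_j$ with $j<r$ lie outside $T$. The pairs $(x_j,\,j\bmod d)$ with $j<r$ are distinct, for otherwise we could delete a closed subwalk whose length is divisible by $d$. Thus $r\le ad$. If $r=ad\ge1$, then $x_{r-1}$ is visited at times in all residue classes modulo $d$, so all phases are attained. Finally, we can prolong the walk inside $T$ to any greater length.

\begin{proof}[Proof of Lemma~\ref{lem:meet}]
Let $x\ne y$. Take walks of length $k=k(x,y)$ from $x$ and $y$ to a vertex $w$, and let $T$ be the component of $w$. By minimality, the positions at the times $0,\dots,k-1$ form $k$ different two-element sets. Note that $\binom N2-(N-2)\le H(N)$, with strict inequality for $N\ge3$.

\emph{Case 1: $T$ contains no cycle.} Then neither walk visits $w$ before time $k$. Hence $k\le\binom N2-(N-1)<H(N)$.

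\emph{Case 2: $d=1$.} If $a=0$, apply Lemma~\ref{lem:AK}. Let $a\ge1$. By (F2), both $x$ and $y$ can reach $T$ in exactly $a$ steps. So $k\le a+H(b)$ if $b\ge2$, by Lemma~\ref{lem:AK}, and $k\le N-1$ if $b=1$. We have $H(2)=1$ and $H(j+1)\ge H(j)+2$ for $j\ge2$. Therefore $k\le H(N)$, with strict inequality for $N\ge3$.

\emph{Case 3: $d\ge2$.} The two walks have the same phase. By (F2), $x$ and $y$ can reach the same class in exactly $ad$ steps. By (F1), they can then meet inside $T$. Before meeting, a shortest way to do so passes through different two-element sets, each contained in a class. At least $b-1$ two-element subsets of $T$ are not contained in a class. Hence
\[
k\le ab+\binom b2-(b-1)=\binom N2-\binom a2-(b-1)\le\binom N2-(N-2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nomeet}]
Let $x_0,\dots,x_{m-1}$ and $y_0,\dots,y_{m-1}$ be shortest walks from $x$ and $y$ to the given pair. Then $x_r\ne y_r$, and $\{x_r,y_r\}$ is not reachable from $\{x,y\}$ in fewer than $r$ steps. In particular, these $m$ pairs are different. Call all other two-element sets \emph{missing}. We show that
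\begin{equation}\label{eq:missing}
m\le\binom N2-\max(N-3,0).
\end{equation}
This proves the lemma, since the right-hand side is at most $H(N)$ and is smaller for $N\ge5$.

If some vertex lies on neither walk, then $N-1$ pairs are missing. So assume that every vertex is visited, and let $T$ be a strongly connected component that no arc leaves.

\emph{Case 1: only one walk visits $T$,} say the one from $y$. The $\binom b2\ge b-1$ pairs inside $T$ are missing, so it suffices to find $a-2$ more. If $y_0\in T$, all $\binom a2$ pairs outside $T$ are missing. Otherwise, let $u=y_q\notin T$ and $v=y_{q+1}\in T$. The pair $\{x_r,y_r\}$ is disjoint from $T$ exactly for $r\le q$.

Let $R$ be the set of vertices $z$ such that $\{u,z\}=\{x_r,y_r\}$ for some $r<q$. This time $r$ is determined by $z$. Let $f(z)\notin T$ be the next vertex of the walk that is at $z$ at time $r$. The following pairs are missing.
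\begin{enumerate}
\item The pairs $\{u,z\}$ with $z\notin T\cup R\cup\{u,x_q\}$. There are $a-2-|R|$ of them.
\item The pairs $\{v,f(z)\}$ with $z\in R$. Such a pair is reachable in $r+1\le q$ steps by using the arc $u\Rightarrow v$, but it could occur only after time $q$. There are $|f(R)|$ of them.
\item The pairs $\{z,z'\}\subseteq R$ with $f(z)=f(z')$, since otherwise $x$ and $y$ would meet. There are at least $|R|-|f(R)|$ of them.
\end{enumerate}
Only the first family involves $u$ without $v$, only the second involves $v$, and the third involves neither. So the families are disjoint and contain at least $a-2$ pairs in total. None of these pairs lies inside $T$.

\emph{Case 2: both walks visit $T$.} Both end in $T$, so $b\ge2$ and $T$ contains a cycle. By (F1), their phases differ by some $\delta\ne0$. Let $P$ be the set of pairs $\{u,v\}\subseteq T$ with $c(u)-c(v)=\pm\delta$. It contains the given pair. At least $b-d$ two-element subsets of $T$ are contained in a class. At least $\binom d2-d\ge d-3$ pairs of distinct classes have a difference other than $\pm\delta$. Hence $|P|\le\binom b2-(b-3)$.

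By (F1), each member of $P$ is reachable from every other one inside $T$. Such a route stays in $P$, so $|P|-1$ steps suffice. If $a=0$, then $m\le|P|$, which gives~\eqref{eq:missing}. Let $a\ge1$. Since $x$ and $y$ do not meet, neither attains all phases. By (F2), a member of $P$ is reachable in $ad-1$ steps. Thus
\[
m\le ad-1+|P|\le\binom N2-\binom a2-b+2\le\binom N2-(N-3).\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:exact} and Propositions~\ref{prop:depth} and~\ref{prop:short}}

\begin{proof}[Proof of Proposition~\ref{prop:depth}]
If $x$ and $y$ meet in $G$, both claims follow from~\eqref{eq:meet} and Lemma~\ref{lem:meet}. Suppose that they do not meet, and take a link of depth $r\ge1$. Its tops are joined by a bidirected edge. On each of the two ascents, consider the last vertex of depth less than $r$. It is adjacent to a vertex of depth $r$, either the next vertex of its ascent or the other top. So these two vertices are $\theta^{r-1}x'$ and $\theta^{r-1}y'$ for states $x'$ and $y'$.

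By Lemma~\ref{lem:state}, the pair $\{x',y'\}$ is reachable from $\{x,y\}$, and hence $x'\ne y'$. The remaining part of the link, shifted by $\theta^{1-r}$, is a link of depth one between $x'$ and $y'$. By Lemma~\ref{lem:nomeet}, $\{x',y'\}$ is reachable in some number $r'<H(N)$ of steps, with $r'<H(N)-1$ if $N\ge5$. Lemma~\ref{lem:state} gives ascents from $x$ and $y$ to $\theta^{r'}x'$ and $\theta^{r'}y'$ in some order. Appending the link of depth one, shifted by $\theta^{r'}$, gives a link of depth $r'+1$ between $x$ and $y$.
\end{proof}

\begin{lemma}\label{lem:shape}
If $\ell\ge2$, $N\ge3$ and the state graph is $W_N$, then $v_1$ has depth $0$, $v_N$ has depth $1-\ell$, and $v_1\to v_N$ is an edge of $\A$.
\end{lemma}

\begin{proof}
The state $v_1$ has two incoming arcs, so its depth is $0$. Every state $x$ of depth greater than $1-\ell$ has an arc to the state $\theta^{-1}x$, which has negative depth. The only arc out of $v_N$ leads to $v_1$, so $v_N$ has depth $1-\ell<0$. Consequently $v_{N-1}=\theta v_N$. The arc $v_{N-1}\Rightarrow v_1$ shows that $v_{N-1}$ has a parent $\theta w$ of depth one. Then $v_{N-1}\Rightarrow w$ and $w$ has depth $0$, so $w=v_1$. Now shift the edge $\theta v_1\to\theta v_N$ by $\theta^{-1}$.
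\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
\textbf{Upper bounds.} Propositions~\ref{prop:links} and~\ref{prop:depth} give $\hproj\le H(N)$. By~\eqref{eq:chain}, it remains to save one step for $\hanc$ and $\hsep$ when $\ell\ge2$.

Let two vertices of $\W$ have a common ancestor, but none in $\W$. Take directed paths from a common ancestor to them, and let $x$ and $y$ be the first vertices of these paths in $\W$. These are distinct states that meet. By~\eqref{eq:meet}, there is a common ancestor of depth $k(x,y)$. Let $N\ge3$. By Lemma~\ref{lem:meet}, $k(x,y)<H(N)$ unless $G=W_N$ and, say, $x=v_N$ and $y=v_{\half}$. In that case $v_1$ is a parent of $x$ by Lemma~\ref{lem:shape}, and $k(v_1,y)<H(N)$. So there is again a common ancestor of depth less than $H(N)$. If $N=2$, there is a single component, with auto-lags in $\{1,2\}$. Two vertices then have a common ancestor only if one is an ancestor of the other, so $\hanc=0=H(2)-1$.

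Now let $N\ge5$ and $\A'=\A^{H(N)-1}$. By Propositions~\ref{prop:links} and~\ref{prop:depth}, the graphs $\sigma(\W,\A')$ and $\sigma(\W,\A)$ agree, unless $G=W_N$ and they differ in the single edge $u\leftrightarrow v$ with $u=v_N$ and $v=v_{\half}$. In that case, $z=v_1$ lies in $\W$ and differs from $u$ and $v$. By Lemmas~\ref{lem:shape} and~\ref{lem:AK}, $\sigma(\W,\A')$ contains $z\to u$, $z\leftrightarrow u$ and $z\leftrightarrow v$. Take a walk in $\sigma(\W,\A)$ that is $m$-connecting given $\Z$. Replace each occurrence of $u\leftrightarrow v$ by $u\leftarrow z\leftrightarrow v$ if $z\notin\Z$, and by $u\leftrightarrow z\leftrightarrow v$ if $z\in\Z$. This gives an $m$-connecting walk in $\sigma(\W,\A')$. Hence $\hsep\le H(N)-1$.

\textbf{Lower bounds.} Take $\mathcal D_{n,\ell}$ from Example~\ref{ex:wielandt}. Since $p\ge\ell-1$, all states lie in $\W$. We have $k(v_N,v_{\half})=H(N)$, by Lemma~\ref{lem:AK} for $N\ge3$ and directly for $N=2$. There are no bidirected edges, so~\eqref{eq:meet} and Proposition~\ref{prop:links} give $\hproj\ge H(N)$.

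If $\ell=1$, all proper ancestors of states have positive depth, and the same pair gives $\hanc\ge H(N)$. Let $\ell\ge2$ and $N\ge3$. The pair $\{v_1,v_{\half+1}\}$ is reachable from $\{v_N,v_{\half}\}$ in one step, so $k(v_1,v_{\half+1})\ge H(N)-1$. The only state with a parent of non-positive depth is $v_N$, and it is not in this pair. Therefore every common ancestor of the pair is a common top of ascents, and $\hanc\ge H(N)-1$. For $\ell=N=2$ this bound is trivial. The lower bounds for $\hsep$ follow from~\eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
By Lemma~\ref{lem:shape}, the exceptional pair of Proposition~\ref{prop:depth} is not contained in $\W$. So $\hproj\le H(N)-1$. In $\mathcal D_{n,\ell}$, the state $v_1$ has depth $0$. The state $v_{\half+1}$ has depth $0$ for even $n$ and depth $-\lfloor\ell/2\rfloor$ for odd $n$. The preceding proof and~\eqref{eq:chain} give the first claim.

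For odd $n$, let the summary graph be a cycle through all components with odd total weight $\Lambda$. Add one parallel arc whose weight is smaller by $2\lambda$, where $\lambda$ is a power of two. We choose the parameters and two vertices of $\W$ as follows.
\begin{itemize}
\item For $n=1$, let $\Lambda\in\{\ell-1,\ell\}$ be odd and $\lambda=e=1$. Take the vertices of depths $0$ and $-1$.
\item For $n\ge3$, let $\lambda$ be the largest power of two with $\lambda\le\sqrt\ell$, so that $2\lambda\le\ell$. Let $e$ be the largest odd number with $e\lambda\le\ell$. Give the first arc weight $e\lambda$, the second weight $\ell$ or $\ell-1$ so that $\Lambda$ is odd, and all others weight $\ell$. Double the third arc. Take the vertices of depth $0$ in the two components joined by the first arc.
\end{itemize}
In both cases $e$, $\lambda$ and $N-\Lambda$ are $O(\sqrt\ell)$. The cycle weights $\Lambda$ and $\Lambda-2\lambda$ are coprime, so the two vertices have a common ancestor. Suppose that the two paths to a common ancestor use the short arc $\alpha$ and $\beta$ times. Then $2\lambda(\alpha-\beta)\equiv\pm e\lambda\pmod\Lambda$. Thus $2(\alpha-\beta)\mp e$ is an odd multiple of $\Lambda$, and $\max(\alpha,\beta)\ge(\Lambda-e)/2$. Each round of the cycle has weight at least $\Lambda-2\lambda$. Hence the common ancestor has depth at least
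\[
\left(\frac{\Lambda-e}{2}-1\right)(\Lambda-2\lambda)-1=\frac{N^2}{2}-O(N\sqrt\ell).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:KL}}

\begin{lemma}\label{lem:dioph}
Let $A,A'\subseteq\{1,\dots,K\}$ be non-empty, and let $a\equiv a'$ modulo $\gcd(A\cup A')$. Then some integer $D\le\max(a,a')+(K-1)^2$ is both $a$ plus a sum of elements of $A$ and $a'$ plus a sum of elements of $A'$. The sums may be empty and may repeat elements.
\end{lemma}

\begin{proof}
The equation $a+\sum_{\alpha\in A}m_\alpha\alpha=a'+\sum_{\beta\in A'}m'_\beta\beta$ has an integer solution by B\'ezout's identity. The homogeneous equation has the positive solution $m_\alpha=\sum A'$, $m'_\beta=\sum A$. So there is a non-negative solution. Choose one with the least common value $D$. By symmetry, assume $a\ge a'$. If $D=a$, we are done. Otherwise, write
\[
D=a+\alpha_1+\dots+\alpha_q=a'+\beta_1+\dots+\beta_{q'},
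\]
and let $\alpha$ and $\beta$ be the largest $\alpha_i$ and $\beta_j$. By minimality, $\alpha\ne\beta$.

From each of the $q+1$ partial sums $a+\alpha_1+\dots+\alpha_i$, subtract the largest partial sum $a'+\beta_1+\dots+\beta_j$ that does not exceed it. The remainders lie in $\{0,\dots,\beta-1\}$. If two were equal, we could delete blocks of equal positive sum from both sides, contrary to minimality. So $q\le\beta-1$ and $D-a\le\alpha(\beta-1)$. Since $\alpha\ne\beta$, this is at most $\max\{(K-1)^2,K(K-2)\}=(K-1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KL}]
\textbf{Upper bound.} Common ancestors at time $t-D$ correspond to walks $\pi$ from $i$ and $\pi'$ from $j$ in $\mathcal S$ that have the same end and satisfy $\tau+w(\pi)=w(\pi')=D$. Take such walks. If one of them has no vertex on a cycle, it is a path and $D\le\tau+L$. Otherwise, let $z$ and $z'$ be their first vertices that lie on cycles, and choose cycles $c$ through $z$ and $c'$ through $z'$. All cycles have positive weight, since the ts-DAG is acyclic.

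Let $\mathcal C$ be the set of cycles in the strongly connected components visited by $\pi$ or $\pi'$. Let $g$ be the greatest common divisor of their weights. For each prime $q$ dividing $w(c)$, choose $c_q\in\mathcal C$ whose weight has the least $q$-adic valuation. There are at most $\rho(K)$ such primes. The weights of $c$ and the $c_q$ have greatest common divisor $g$. Assign each $c_q$ to one of the two walks that visits its component.

Insert closed detours into $\pi$ so that it passes through a vertex of each cycle assigned to it. Cut the walk at one such visit per cycle, which gives at most $\rho(K)+1$ pieces. Delete closed subwalks from each piece until it is a path. The resulting walk $\tilde\pi$ has the same endpoints as $\pi$ and weight at most $(\rho(K)+1)L$. It touches all cycles assigned to $\pi$. It also still visits $z$, because the arcs before $z$ lie on no closed walk. All inserted or deleted closed walks decompose into cycles of $\mathcal C$, so $w(\tilde\pi)\equiv w(\pi)\pmod g$. Construct $\tilde\pi'$ from $\pi'$ in the same way.

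Apply Lemma~\ref{lem:dioph} with $a=\tau+w(\tilde\pi)$ and $a'=w(\tilde\pi')$. Let $A$ consist of the weights of $c$ and of the cycles assigned to $\pi$, and define $A'$ likewise with $c'$ and $\pi'$. These cycles can be inserted into the respective walks any number of times. We obtain a common ancestor with $D\le\tau+(\rho(K)+1)L+(K-1)^2$.

\textbf{Optimality of $(K-1)^2$.} For $K=1$, a single loop has $L=0$ and forces $\beta\ge0$. For $K\ge2$, take the edges $X_{t-K+1}\to X_t$, $Y_{t-K}\to Y_t$, $Z_t\to X_t$ and $Z_t\to Y_t$. Then $L=0$. For $\tau=K-1$, the latest common ancestor of $X_{t-\tau}$ and $Y_t$ is at time $t-K(K-1)=t-\tau-(K-1)^2$.

\textbf{Optimality of $\rho(K)+1$.} Let $\rho=\rho(K)$, and let $d\le K$ be the product of the first $\rho$ primes $q_1,\dots,q_\rho$. We build $\mathcal S$ from a star with center $o$ and legs $0,\dots,\rho$ of $b$ edges each. Replace each edge by an outward arc of weight $d$ and an inward arc of weight $0$. For $1\le j\le\rho$, put a loop of weight $d/q_j$ at the tip of leg $j$. Add a vertex $y$ with a loop of weight $d$. Add a vertex $z$ with incoming arcs of weight $0$ from $y$ and from the tip of leg $0$. Finally, add a separate vertex with a loop of weight $K$. There is no cycle of weight zero, so this defines a ts-DAG. Its largest cycle weight is $K$, and $L=bd$.

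A common ancestor of $(o,t-1)$ and $(y,t)$ must lie in component $z$. It exists if and only if some walk from $o$ to $z$ has weight $-1$ modulo $d$. Such a walk exists by the Chinese remainder theorem. It must use the loop on leg $j$ for every $j\ge1$, since all other arcs available to it have weights divisible by $q_j$. It therefore runs out along all $\rho+1$ legs and has weight at least $(\rho+1)L$. Letting $b\to\infty$ gives $\alpha\ge\rho+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:complexity}}
\begin{proof}
We may increase $\ell$ so that $N\ge2$.

1. By Theorem~\ref{thm:exact}, it suffices to project $\A^{H(N)}$, which has $n(p+H(N)+1)$ vertices. The latent projection of a finite graph reduces to polynomially many reachability searches.

2. Measure depth from time $t$ and construct the state graph $G$. Let $I$ and $J$ be the sets of ancestors of depth $0$ of $[i,0]$ and $[j,0]$. Let $J_\tau$ be the set of states reached from $J$ by walks of length $\tau$. It can be computed by repeated squaring of the Boolean adjacency matrix of $G$. By Lemma~\ref{lem:state}, $\theta^\tau J_\tau$ is the set of ancestors of $[j,0]$ with depths in $[\tau-\ell+1,\tau]$.

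On paths from $[i,\tau]$ and $[j,0]$ back to a common ancestor, consider the last vertices of depth at most $\tau$. They lie in $\theta^\tau I$ and $\theta^\tau J_\tau$, and the remaining parts are shifted ascents with a common top. Hence a common ancestor exists if and only if some $x\in I$ and $y\in J_\tau$ meet, where $x=y$ is allowed. This is one reachability search on the $N^2$ ordered pairs of states.

3. If there is a common ancestor, Theorem~\ref{thm:exact} with $p=\tau$ gives one that is reached by two walks in $\mathcal S$ with at most $n(\tau+H(N)+1)$ arcs each. The numbers of times these walks use each arc form a certificate of polynomial size. We verify it by Euler's degree and connectivity criterion and by comparing the two weights. So the problem is in NP.

Deciding whether $\tau$ is a non-negative integer combination of given positive integers $a_1,\dots,a_m$ is NP-complete \citep{Lue75}. Take the ts-DAG with the edges $X_{t-a_j}\to X_t$ for $1\le j\le m$ and $Y_t\to X_t$. Since $Y_{t-\tau}$ has no parents, it has a common ancestor with $X_t$ exactly when $\tau$ is such a combination.
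\end{proof}

\end{document}
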